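\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}
\newcommand{\BASS}{\mathsf{BASS}(\mathsf{arith}_2)}

\title{A short proof of Magee's theorem on arithmetic bass notes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Magee showed that the spectral gaps of arithmetic hyperbolic surfaces
accumulate exactly on $[0,\frac14]$. We give a short proof, in which an
elementary inequality between covers replaces tangle freeness and all
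estimates on eigenfunctions.
\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}

\begin{thm}[Magee {\cite[Thm.~1.1]{Magee}}]\label{thm:main}
Write $\BASS$ for the set of values taken by
$\lambda_1(\Lambda\backslash\HH)$ as $\Lambda$ runs over the arithmetic
lattices in $\PSL_2(\R)$. A real number is a limit point of $\BASS$ if and
only if it lies in $[0,\frac14]$. The same holds when $\Lambda$ runs only
over the finite index subgroups of $\PSL_2(\Z)$.
\end{thm}

The \emph{bass note} $\lambda_1(M)$ is the infimum of the spectrum of the
Laplacian on the mean zero functions in $L^2(M)$. Theorem~\ref{thm:main} was
predicted by Sarnak \cite{Sarnak}, and the purpose of this paper is to
simplify its proof. Beyond textbook facts we use three results. All three
predate \cite{Magee} and are also used there.

\underline{1.} The thrice punctured sphere $X(2)=\Gamma(2)\backslash\HH$,
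where $\Gamma(2)\le\PSL_2(\Z)$ is the principal congruence subgroup of level
two, has $\lambda_1(X(2))\ge\frac14$. See Huxley \cite[\S6]{Huxley} or
Otal--Rosas \cite[Thm.~2]{OtalRosas}.

\underline{2.} Up to isometry, only finitely many quotients of $\HH$ by
arithmetic lattices have area below a given bound. This is due to Borel
\cite{Borel}.

\underline{3.} By Hide and Magee \cite{HideMagee}, a cusped surface has
covers of large degree with no new spectrum below $\frac14-\e$. The precise
statement is in \S\ref{sec:input}.

Items 1 and 3 supply bass notes near $\frac14$. The rest of the interval
comes from the following deterministic statement, which we prove from
scratch.

\begin{thm}\label{thm:fill}
Let $X$ be a connected non-compact hyperbolic surface of finite area and let
$\eta>0$. There is $n_0=n_0(X,\eta)$ with the following property. Suppose
that $Z\to Y\to X$ are finite connected covers with
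\[
\deg(Y\to X)\ge n_0,\qquad m\eqdf\deg(Z\to Y)\ge2 .
\]
Then for every $t\in(0,\lambda_1(Z)]$, some connected degree $m$ cover $W$
of $Y$ satisfies
\[
t\le\lambda_1(W)<t+\eta .
\]
\end{thm}

To find $W$ we reglue $Z$ above one edge of a triangulation of $Y$ at a
time, until it falls apart into $m$ copies of $Y$. We must show that no step
lowers $\lambda_1$ by much. A slowly varying cutoff splits any function on
the reglued cover in two. One piece avoids the edge, so it obeys the
spectral gap of the previous cover. The other lives above a small fraction
of $Y$, and such a function nearly obeys the spectral gap of $Y$,
\emph{whichever cover it is defined on}.

\underline{Remark.} Theorem~\ref{thm:fill} accepts any tower. For instance,
with the congruence tower $X(2^{k+1})\to X(2^k)\to X(2)$ and the Kim--Sarnak
bound $\lambda_1\ge\frac{975}{4096}$ \cite[App.~2]{Kim}, it gives density in
$[0,\frac{975}{4096}]$ without any random covers.

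\subsection{Related works}

\textbf{Graphs.} The plan of passing from a large spectral gap to a small
one by local moves is due to Alon and Wei \cite{AlonWei}, who proved the
analog of Theorem~\ref{thm:main} for regular graphs. They control each move
by showing that high girth delocalizes eigenvectors.

\textbf{Surfaces.} From Magee \cite{Magee} we take the idea of regluing a
cover of a large cover edge by edge, with a disconnected cover at one end of
the path, and the use of the IMS localization formula
\cite[Thm.~3.2]{CFKS}. He works with double covers and controls each move by
pointwise bounds on eigenfunctions. This requires tangle freeness of random
covers, a count of common fixed points of random permutations, a pre-trace
inequality, and a separate analysis in the cusps. To obtain a double cover
with a large gap, he also extends the method of \cite{HideMagee} to twisted
representations using strong convergence. Later work of Hide and Petri on
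closed surfaces \cite{HidePetri}, and of Hide, Petri, Roig-Sanchis and
Thomas on three-orbifolds \cite{HPRT}, likewise rests on double covers and
delocalization.

The new point here is that the spectral gap of $Y$ already controls the
moves, so none of these steps is needed. Our estimate does not depend on
$m$, which lets us obtain $Z$ by quoting \cite{HideMagee} a second time.
Magee's auxiliary result \cite[Thm.~1.2]{Magee} bounds the size of a move by
a negative power of the degree. Theorem~\ref{thm:main} needs no rate, and we
do not prove one.

\textbf{Small sets.} Lemma~\ref{lem:small} combines two standard devices.
One is to push a function down a covering by taking its norm on each fiber,
a form of Kato's inequality; see e.g.\ \cite{BMP}. The other is that a
spectral gap bounds the Rayleigh quotients of functions with small support.
Its graph version appears, for a different purpose, in
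\cite[\S3.1]{AlonWei}. The lemma also gives Huber's bound \cite{Huber}, that
$\limsup\lambda_1\le\frac14$ as the area grows, in a form that allows
torsion.

\subsection*{Notation}

We write $|A|$ for the area of $A$ and $\|\cdot\|$ for the $L^2$ norm.
Surfaces are complete and orientable. Covers are Riemannian and unbranched,
and may be disconnected unless we say otherwise.

\section{Set up}\label{sec:setup}

A \emph{test function} is a real, locally Lipschitz function $f$ with $f$
and $|\nabla f|$ in $L^2$. Test functions form a dense subspace of the form
domain $H^1$ of the Laplacian. So if $M$ has finite area, the variational
principle says that $\lambda_1(M)$ is the largest constant for which
\begin{equation}\label{eq:poincare}
\|\nabla f\|^2\ \ge\ \lambda_1(M)
\left(\|f\|^2-\frac1{|M|}\Big(\int_M f\Big)^2\right)
\end{equation}
holds for all test functions $f$. Adding a constant to $f$ changes neither
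side. This description remains valid for $M=\Lambda\backslash\HH$ when the
lattice $\Lambda$ has torsion, if we regard functions on $M$ as
$\Lambda$-invariant functions on $\HH$.

Locally constant functions show that $\lambda_1(M)=0$ when $M$ is
disconnected. Lifting functions shows that
\begin{equation}\label{eq:monotone}
\lambda_1(Z)\le\lambda_1(Y)\quad\text{for every finite cover }Z\to Y.
\end{equation}

For $X$ as in Theorem~\ref{thm:fill}, fix a decomposition of $X$ into
finitely many ideal triangles (two, in the case of $X(2)$). Its \emph{edges}
are disjoint simple geodesics that run out into a cusp at both ends. Every
finite cover of $X$ carries the lifted triangulation.

\section{Probabilistic input}\label{sec:input}

\begin{thm}[Hide--Magee {\cite[Thm.~1.1]{HideMagee}}]\label{thm:HM}
Let $M$ be a connected non-compact hyperbolic surface of finite area and let
$\e>0$. With probability tending to one as $n\to\infty$, a uniformly random
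degree $n$ cover of $M$ has the same spectrum as $M$ in $[0,\frac14-\e)$,
counted with multiplicity.
\end{thm}

We need only the following consequence, obtained by taking $\e=\frac14-t$.

\begin{description}
\item[Large covers] If $M$ is as above, $0<t<\frac14$ and
$\lambda_1(M)\ge t$, then $M$ has finite covers of arbitrarily large degree
with $\lambda_1\ge t$. These are connected, since $t>0$.
\end{description}

\section{Functions living above a small set}

\begin{lem}\label{lem:small}
Let $Y=\Lambda\backslash\HH$ with $\Lambda$ a lattice, and let $U\subset Y$
be measurable. Let $p:Z\to Y$ be either a finite cover or the quotient map
$\HH\to Y$. Let $v$ be a test function on $Z$, compactly supported in the
second case, that vanishes outside $p^{-1}(U)$. Then
\[
\|\nabla v\|^2\ \ge\ \Big(1-\frac{|U|}{|Y|}\Big)\lambda_1(Y)\,\|v\|^2 .
\]
\end{lem}

\begin{proof}
Define a function on $Y$ by
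\[
g(y)\eqdf\Big(\sum_{p(z)=y}v(z)^2\Big)^{1/2},
\]
where in the second case sums over a fiber are indexed by the elements of
$\Lambda$. Locally, $g$ is the Euclidean length of a finite vector of
Lipschitz functions. By the triangle inequality, $g$ is locally Lipschitz
and $|\nabla g(y)|^2\le\sum_{p(z)=y}|\nabla v(z)|^2$ almost everywhere.
Integrating over $Y$ gives $\|g\|=\|v\|$ and $\|\nabla g\|\le\|\nabla v\|$.
Since $g$ vanishes outside $U$, Cauchy--Schwarz gives
$(\int_Y g)^2\le|U|\,\|g\|^2$. Now apply \eqref{eq:poincare} to $g$.
\end{proof}

\section{Regluing along an edge}

\begin{prop}\label{prop:reglue}
Let $Y$ be a finite connected cover of $X$, let $\EE$ be an edge of $Y$, let
$R>0$, and put $U\eqdf\{y\in Y:d(y,\EE)<R\}$. If two finite covers $Z$ and
$Z'$ of $Y$ are isomorphic over $Y\setminus\EE$, then
\[
\lambda_1(Z')\ \ge\ \Big(1-\frac{|U|}{|Y|}\Big)\lambda_1(Z)-\frac4{R^2}.
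\]
\end{prop}

\begin{proof}
Put $\mu\eqdf(1-|U|/|Y|)\lambda_1(Z)$. We may assume $\mu>4/R^2$, and then
$|U|<|Y|$. The function
\[
\theta(y)\eqdf\min\Big\{\frac\pi2,\ \frac2R\max\{0,\,R-d(y,\EE)\}\Big\}
\]
equals $\frac\pi2$ near $\EE$, vanishes outside $U$, and has
$|\nabla\theta|\le2/R$. Lift it to $Z'$.

Let $f$ be a test function on $Z'$. Since $\int_{Z'}\cos\theta>0$, we can
add a constant to $f$ so that $\int_{Z'}f\cos\theta=0$. Set
$u\eqdf f\cos\theta$ and $v\eqdf f\sin\theta$. Then $u^2+v^2=f^2$, and the
product rule gives the IMS identity
\begin{equation}\label{eq:IMS}
|\nabla u|^2+|\nabla v|^2=|\nabla f|^2+f^2|\nabla\theta|^2
\quad\text{almost everywhere.}
\end{equation}

The function $u$ has mean zero and vanishes above a neighborhood of $\EE$.
The isomorphism over $Y\setminus\EE$ therefore carries it to a mean zero
test function on $Z$ with the same norms, and so
\[
\|\nabla u\|^2\ge\lambda_1(Z)\|u\|^2\ge\mu\|u\|^2 .
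\]
The function $v$ vanishes above $Y\setminus U$. Lemma~\ref{lem:small} for
the cover $Z'\to Y$, followed by \eqref{eq:monotone}, gives
\[
\|\nabla v\|^2\ge\Big(1-\frac{|U|}{|Y|}\Big)\lambda_1(Y)\|v\|^2
\ge\mu\|v\|^2 .
\]
Adding these and using \eqref{eq:IMS}, we get
$\|\nabla f\|^2\ge(\mu-4/R^2)\|f\|^2$. Hence \eqref{eq:poincare} holds on
$Z'$ with the constant $\mu-4/R^2$.
\end{proof}

It remains to see that $U$ is a small fraction of $Y$.

\begin{lem}\label{lem:area}
Given $R,\alpha>0$, there is $n_0=n_0(X,R,\alpha)$ such that in every
connected cover $Y\to X$ of finite degree $n\ge n_0$, the $R$-neighborhood
$U$ of any edge $\EE$ has $|U|\le\alpha|Y|$.
\end{lem}

\begin{proof}
Choose a compact $K\subset X$ with $|X\setminus K|\le\frac\alpha2|X|$. The
finitely many edges of $X$ leave every compact set at both ends. So there is
$L$ such that, on each of them, the points within distance $R$ of $K$ lie in
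a segment of length $L$.

The covering map does not increase distances, and it takes $\EE$ bijectively
onto an edge of $X$, preserving arc length. Hence all points of $U$ above
$K$ are within distance $R$ of a single segment of $\EE$ of length $L$. They
thus lie in a ball of radius $R+L$, whose area is at most that of a ball of
the same radius in $\HH$. The rest of $U$ lies above $X\setminus K$.
Therefore
\[
|U|\le2\pi\cosh(R+L)+\tfrac\alpha2|Y| ,
\]
and the lemma follows because $|Y|=n|X|$.
\end{proof}

\section{Proof of Theorems \ref{thm:fill} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
Choose $R,\alpha>0$ with $\alpha\lambda_1(X)+4/R^2\le\eta$, and take $n_0$
from Lemma~\ref{lem:area}. Let $\EE_1,\dots,\EE_r$ be the edges of $Y$, each
with a chosen left and right side.

Triangles are simply connected, so $Z$ is made of $m$ numbered copies of
each triangle of $Y$. Above $\EE_k$, copy $i$ on the left is glued to copy
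$\sigma_k(i)$ on the right, for some $\sigma_k\in S_m$. Conversely, since
all vertices are at infinity, every list of $r$ permutations defines a
degree $m$ cover of $Y$. For $0\le k\le r$, let $Z_k$ be the cover defined
by
\[
(\id,\dots,\id,\sigma_{k+1},\dots,\sigma_r).
\]
Then $Z_0=Z$, so $\lambda_1(Z_0)\ge t$. The cover $Z_r$ consists of $m\ge2$
disjoint copies of $Y$, so $\lambda_1(Z_r)=0$. Hence for some $k<r$,
\[
\lambda_1(Z_{k+1})<t\le\lambda_1(Z_k).
\]
These two covers are isomorphic over $Y\setminus\EE_{k+1}$. By
Proposition~\ref{prop:reglue}, Lemma~\ref{lem:area} and \eqref{eq:monotone},
\[
\lambda_1(Z_k)\le\lambda_1(Z_{k+1})+\alpha\lambda_1(X)+\frac4{R^2}<t+\eta .
\]
Take $W=Z_k$. It is connected because $\lambda_1(W)\ge t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Every point of $[0,\frac14]$ is a limit point.} Let $X=X(2)$,
$0<t<\frac14$ and $\eta>0$. Since $\lambda_1(X)\ge t$, \textbf{Large covers}
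gives a connected cover $Y\to X$ of degree at least $n_0(X,\eta)$ with
$\lambda_1(Y)\ge t$. Applied to $Y$, it gives a connected cover $Z\to Y$ of
degree at least two with $\lambda_1(Z)\ge t$. Theorem~\ref{thm:fill} now
yields a finite connected cover $W$ of $X$ with
$\lambda_1(W)\in[t,t+\eta)$. We have $W=\Lambda\backslash\HH$ with $\Lambda$
of finite index in $\Gamma(2)$, and hence in $\PSL_2(\Z)$. So the bass notes
of such subgroups, which are arithmetic, meet every open subinterval of
$[0,\frac14]$. They therefore accumulate at every point of $[0,\frac14]$.

\emph{There are no other limit points.} Let $\e>0$. The spectrum of $\HH$
begins at $\frac14$, so there is a non-zero $v\in C_c^\infty(\HH)$ with
$\|\nabla v\|^2\le(\frac14+\e)\|v\|^2$. Let $A$ be the area of its support.
For any lattice $\Lambda$, the image $U$ of this support in
$Y=\Lambda\backslash\HH$ has $|U|\le A$, so Lemma~\ref{lem:small} gives
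\[
\Big(1-\frac A{|Y|}\Big)\lambda_1(Y)\le\frac14+\e .
\]
Thus $\lambda_1(Y)>\frac14+2\e$ forces an upper bound on $|Y|$ that depends
only on $\e$. By Borel's theorem, only finitely many elements of $\BASS$
exceed $\frac14+2\e$. Since $\e$ is arbitrary and bass notes are
non-negative, all limit points of $\BASS$, and of any subset of it, lie in
$[0,\frac14]$.
\end{proof}

\underline{Remark.} The first half of this proof applies to any $X$ as in
Theorem~\ref{thm:fill}, with $0<t<\lambda_1(X)\le\frac14$. It shows that the
bass notes of the finite connected covers of $X$ are dense in
$[0,\lambda_1(X)]$.

\begin{thebibliography}{HPRT25}

\bibitem[AW23]{AlonWei}
N.~Alon and F.~Wei, \emph{The limit points of the top and bottom eigenvalues
of regular graphs}, 2023, arXiv:2304.01281.

\bibitem[BMP18]{BMP}
W.~Ballmann, H.~Matthiesen, and P.~Polymerakis, \emph{On the bottom of
spectra under coverings}, Math. Z. \textbf{288} (2018), 1029--1036.

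\bibitem[Bor81]{Borel}
A.~Borel, \emph{Commensurability classes and volumes of hyperbolic
3-manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (4) \textbf{8} (1981),
1--33.

\bibitem[CFKS87]{CFKS}
H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon, \emph{Schr\"odinger
operators, with application to quantum mechanics and global geometry},
Springer, Berlin, 1987.

\bibitem[HM23]{HideMagee}
W.~Hide and M.~Magee, \emph{Near optimal spectral gaps for hyperbolic
surfaces}, Ann. of Math. (2) \textbf{198} (2023), no.~2, 791--824.

\bibitem[HP24]{HidePetri}
W.~Hide and B.~Petri, \emph{Limit points of uniform arithmetic bass notes},
2024, arXiv:2412.15111.

\bibitem[HPRT25]{HPRT}
W.~Hide, B.~Petri, A.~Roig-Sanchis, and J.~Thomas, \emph{Apollonian random
manifolds and their bass notes}, 2025, arXiv:2512.13139.

\bibitem[Hux85]{Huxley}
M.~N. Huxley, \emph{Introduction to Kloostermania}, Elementary and analytic
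theory of numbers (Warsaw, 1982), Banach Center Publ., vol.~17, PWN, Warsaw,
1985, pp.~217--306.

\bibitem[Kim03]{Kim}
H.~H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$
and the symmetric fourth of $\mathrm{GL}_2$}, J. Amer. Math. Soc.
\textbf{16} (2003), no.~1, 139--183. Appendix 2 by H.~H. Kim and P.~Sarnak.

\bibitem[Mag24]{Magee}
M.~Magee, \emph{The limit points of the bass notes of arithmetic hyperbolic
surfaces}, 2024, arXiv:2403.00928.

\bibitem[OR09]{OtalRosas}
J.-P. Otal and E.~Rosas, \emph{Pour toute surface hyperbolique de genre $g$,
$\lambda_{2g-2}>1/4$}, Duke Math. J. \textbf{150} (2009), no.~1, 101--115.

\bibitem[Sar23]{Sarnak}
P.~Sarnak, \emph{Spectra of locally uniform geometries}, Chern Lectures,
U.C. Berkeley, 2023, \url{http://publications.ias.edu/sarnak/paper/2728}.

\end{thebibliography}
\end{document}
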